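# Holomorphic extension of eigenfunctions without symmetry: a sharp local theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krötz and Schlichtkrull proved that every Laplace eigenfunction on a symmetric space of noncompact type extends holomorphically to the complex crown. We prove an extension theorem for complete real-analytic Riemannian manifolds, with no compactness or symmetry assumption, that contains theirs. It applies to elliptic systems of any order. It is also local: to continue a solution to a given complex point, one needs it only on a ball of finite radius. For Laplace-type operators this radius is explicit, and it is optimal on hyperbolic spaces.

## 1. Introduction

### Previous results

Let $X=G/K\subset G_{\mathbb C}/K_{\mathbb C}$ be a Riemannian symmetric space of noncompact type, with base point $x_0$ and restricted roots $\Sigma\subset\mathfrak a^*$. Put $\|Y\|=\max_{\alpha\in\Sigma}|\alpha(Y)|$ and $\Omega=\{Y\in\mathfrak a:\|Y\|<\pi/2\}$. The *crown* [AG] is $\Xi=G\exp(i\Omega)x_0$.

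* Krötz and Stanton [KSt] extended joint eigenfunctions of the invariant differential operators to $\Xi$. Krötz and Schlichtkrull [KS] extended all eigenfunctions of the Laplacian $\Delta$. They also treated polynomials in $\Delta$ and $K$-finite Casimir eigenfunctions; see also Simon [Si]. No larger $G$-invariant domain works [KOS, KO].
* Camporesi and Krötz [CK] proved an analogue for homogeneous harmonic spaces.
* On a compact analytic manifold, all eigenfunctions extend to a fixed Grauert tube (Boutet de Monvel [BdM]; see [Le]). Zelditch [Ze, §11] observed that they extend to every Grauert tube on which $\Delta$ has holomorphic coefficients.
* In Euclidean space, the domain of extension of local harmonic functions is classical [ACL, EX].

The results on curved spaces rely on compactness or on a transitive group. We use neither.

### The main theorem

Let $(M,g)$ be a connected, complete, real-analytic Riemannian manifold of dimension $n$, and let $\Delta=\operatorname{div}\operatorname{grad}$. Identify $M$ with the zero section of $\pi:TM\to M$. A set $A\subset TM$ is *star-shaped* if $tA\subset A$ for $0\le t\le1$.

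A complex structure on an open neighbourhood $\mathcal D$ of $M$ is *adapted* if, for every geodesic $\gamma$, the map
$$\psi_\gamma(\sigma+i\tau)=\tau\gamma'(\sigma)$$
is holomorphic on $\psi_\gamma^{-1}(\mathcal D)$. Such a structure makes $\mathcal D$ a complexification of $M$ [GS, LS, Sz].

**Definition.** A *parallel tube* is an open star-shaped neighbourhood $\mathcal D$ of $M$ that is invariant under parallel transport and carries an adapted complex structure.

Every Grauert tube $\{|v|<R\}$ is a parallel tube. So is the crown, through the diffeomorphism [AG, BHH]
$$TX\supset G\times_K\operatorname{Ad}(K)\Omega\longrightarrow\Xi,\qquad [g,Y]\mapsto g\exp(iY)x_0 .$$

For $v\in\mathcal D\setminus M$ put
$$R(v)=\sup\{t|v|:tv\in\mathcal D\},\qquad k(v)=\frac{\pi}{2R(v)},\qquad \ell(v)=\int_0^{|v|}\frac{d\tau}{\cos(k(v)\tau)},$$
and set $\ell=0$ on $M$. Thus $\ell(v)=|v|$ if $R(v)=\infty$. Otherwise, with $k=k(v)$,
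$$\cosh(k\ell(v))\cos(k|v|)=1. \tag{1}$$
For $U\subset M$ open and $\kappa>0$, define
$$\widehat U_\kappa=\{v\in\mathcal D:\ \ell(v)<\kappa\operatorname{dist}(\pi v,M\setminus U)\}.$$
This set is star-shaped, and it is open because $\ell$ is upper semicontinuous. It meets $M$ in $U$, and $\widehat M_\kappa=\mathcal D$.

A *parallel elliptic symbol* is a holomorphic function $q$ on $T^*\mathcal D$, a homogeneous polynomial on the fibres, whose restriction to $T^*M$ is invariant under parallel transport and vanishes only on the zero section. A holomorphic differential operator $P$ between holomorphic vector bundles is *$q$-elliptic* if its principal symbol $\sigma_P(\zeta)$ is injective whenever $q(\zeta)\ne0$. The lower-order terms are arbitrary, and $P$ may be overdetermined.

**Theorem 1.** *Let $\mathcal D$ be a parallel tube and $q$ a parallel elliptic symbol. There is $\kappa\in(0,1]$, depending only on $(M,g)$ and $q$, with the following property. Let $U\subset M$ be open, $P$ a $q$-elliptic operator on $\widehat U_\kappa$, and $u$ a smooth section over $U$. If $Pu$ extends holomorphically to $\widehat U_\kappa$, then so does $u$.*

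*In particular, for $U=M$ the extension exists on all of $\mathcal D$. If $q(\xi)=|\xi|^2$ on $T^*M$, one can take $\kappa=1$.*

The main theorem of [KS] is the case $U=M=X$, $\mathcal D=\Xi$, $P=\Delta-\lambda$. Already on $X$, Theorem 1 gives more.

**Corollary 2.** *Let $P$ be a differential operator of any order between homogeneous vector bundles on $X$. Assume that its coefficients extend holomorphically to $\Xi$, and that its principal symbol is $G$-invariant and injective at nonzero real covectors.*

*(a) A smooth section $u$ on $X$ extends holomorphically to $\Xi$ if and only if $Pu$ does.*

*(b) Suppose that $P$ has the principal symbol of $\Delta$, and let $0\ne Y\in\Omega$. Every solution of $Pu=0$ on the ball $B(x_0,d)$ continues along $\exp(itY)x_0$, $0\le t\le1$, provided that*
$$d>\frac{|Y|}{\|Y\|}\operatorname{arcosh}\frac1{\cos\|Y\|}.$$

Part (a) covers all invariant elliptic systems. It also covers non-invariant operators such as $\Delta+V$ with $V\in\mathcal O(\Xi)$.

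**Corollary 3.** *Let $\mathcal D$ be a parallel tube over $M$.*

*(a) If $\Delta$ extends holomorphically to $\mathcal D$, then so does every eigenfunction of $\Delta$, with no restriction on its eigenvalue or growth.*

*(b) If $M$ has no conjugate points, then $\Delta$ and all its eigenfunctions extend holomorphically to $\frac12\mathcal D$.*

We also obtain a local form of Boutet de Monvel's exponential bound. Write $\tilde u$ for the extension of $u$.

**Theorem 4.** *Suppose that $\Delta$ extends holomorphically to the parallel tube $\mathcal D$. For all $v\in\mathcal D$ and $\varepsilon>0$ there are $C,d<\infty$ such that*
$$|\tilde u(v)|\le C\,e^{(|v|+\varepsilon)|\operatorname{Re}\mu|}\sup_{B(\pi v,d)}|u|$$
*for every $\mu\in\mathbb C$ and every solution of $\Delta u+\mu^2u=0$ on $M$.*

The next theorem shows that the radius is optimal and that the hypotheses are needed.

**Theorem 5.**

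*(a) Let $M=X$ and $\mathcal D=\Xi$. Let $0\neq v\in\mathcal D$ point in the direction of a longest root; in rank one this allows every $v\ne0$. Then some harmonic function $u$ on $B(\pi v,\ell(v))$ satisfies $\tilde u(tv)\to\infty$ as $t\uparrow1$.*

*(b) Let $D$ be a scalar $G$-invariant operator of positive order on $X$. All smooth solutions of $Du=0$ on $X$ extend to $\Xi$ if and only if $D$ is elliptic.*

*(c) Theorem 1 fails, even for $U=M=S^2$ and $P=\Delta$, if $\mathcal D$ is assumed invariant only under the geodesic flow rather than under parallel transport.*

*(d) There are analytic metrics on $S^2$ whose adapted structure exists on all of $TS^2$, but which have eigenfunctions that do not extend to $TS^2$.*

Zelditch conjectured in [Ze] that eigenfunctions always extend to the maximal geometric Grauert tube. By (d), this is false without the proviso that $\Delta$ extends.

Part (a) says that $\ell(v)$ is the best universal radius. We do not claim that $\widehat U_1$ is the full harmonic hull of $U$, nor that the crowns of [CK] are parallel tubes.

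### Method

As in [KS], we cross hypersurfaces by Zerner's theorem. Without a group, the hypersurfaces must be bent so that they become compact, and they must remain noncharacteristic. The new ingredient, Lemma 9, is a sharp bound on the permitted bending. It comes from the Schwarz–Pick lemma, applied to the matrix function that Lempert and Szőke [LS] attach to a geodesic.

## 2. Sweeping by noncharacteristic hypersurfaces

**Zerner's theorem.** *Let $P$ be a holomorphic differential operator near a point $z$. Let $\varphi$ be a smooth real function with $d\varphi(z)\neq0$ and $\sigma_P(\partial\varphi(z))$ injective. If $u$ is holomorphic on $\{\varphi<\varphi(z)\}$ near $z$, and $Pu$ extends holomorphically to a neighbourhood of $z$, then so does $u$.*

For scalar operators see [Zer] or [H, Theorem 9.4.7]. For square systems with $Pu=0$, it is contained in [KaS, Theorem 11.3.3]; see also [BS]. The general case reduces to that one. Multiply $P$ on the left by a constant left inverse of $\sigma_P(\partial\varphi(z))$. Then subtract from $u$ a Cauchy–Kovalevskaya solution of the resulting inhomogeneous square system.

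Every component of an open star-shaped set meets $M$. Hence holomorphic extensions from $M$ to open star-shaped sets are unique, and they glue on unions of such sets.

**Lemma 6.** *Let $\varphi$ be a continuous real function on an open star-shaped subset of $\mathcal D$. Assume that off $M$ it is smooth, with positive radial derivative. Suppose that*

* *$\mathcal K=\{\varphi\le c\}$ is compact;*
* *$P$ and $f$ are holomorphic near $\mathcal K$, and $P$ is $q$-elliptic;*
* *$q(\partial\varphi)\neq0$ on $\mathcal K\setminus M$.*

*Then every smooth solution of $Pu=f$, defined in $M$ near $\mathcal K\cap M$, extends holomorphically to $\{\varphi<c\}$.*

*Proof.* The section $u$ is real analytic, by elliptic regularity for $P^*P$ in local analytic trivializations. Let $\mathcal W$ be the union of all open star-shaped subsets of $\{\varphi<c\}$ to which $u$ extends. Then $\mathcal W\supset\{\varphi<c\}\cap M$, the section $u$ extends to $\mathcal W$, and $Pu=f$ there.

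Suppose that $\mathcal W\ne\{\varphi<c\}$. On the compact set $\mathcal K\setminus\mathcal W$, the function $\varphi$ attains a minimum $c'<c$ at some $v\notin M$. So $\{\varphi<c'\}\subset\mathcal W$.

By Zerner's theorem, $u$ extends from $\{\varphi<c'\}$ to $\{\varphi<c'\}\cup N$ for a neighbourhood $N\subset\{\varphi<c\}$ of $v$. We may take
$$N=\{tv':v'\in N',\ |t-1|<\delta\},$$
where $N'$ is a small neighbourhood of $v$ in $\{\varphi=c'\}$. Then $\{\varphi<c'\}\cup N$ is open and star-shaped. Hence $v\in\mathcal W$, a contradiction. ∎

## 3. Jacobi fields in complex time

In this section and the next, fix $v\in\mathcal D\setminus M$ and a finite $T>1$ such that $\tau v\in\mathcal D$ for $0\le\tau<T$. Put
$$\theta=\frac{\pi}{2T}\in(0,\pi/2),\qquad \gamma(\sigma)=\exp(\sigma v),\qquad\psi=\psi_\gamma .$$
By parallel invariance, $\psi$ maps a strip $-\delta<\operatorname{Im}s<T$ into $\mathcal D$. Also $\psi(i)=v$.

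Use a parallel orthonormal frame along $\gamma$. Dot products are extended complex-bilinearly. The Jacobi field with $J(0)=a$ and $J'(0)=b$ is $C(\sigma)a+S(\sigma)b$, for real $n\times n$ matrices $C$ and $S$.

If $J$ arises from a variation $\gamma_t$ through geodesics, put $\mathbf J(s)=\partial_t\psi_{\gamma_t}(s)|_{t=0}$. This is a holomorphic section of $\psi^*T\mathcal D$, being the derivative of a family of holomorphic maps. In the horizontal–vertical splitting of $T(TM)$,
$$\mathbf J(\sigma+i\tau)=(J(\sigma),\tau J'(\sigma)). \tag{2}$$
Write $\mathbf J=\mathbf Ca+\mathbf Sb$, and extend $\mathbf C(s)$ and $\mathbf S(s)$ to complex-linear maps $\mathbb C^n\to T_{\psi(s)}\mathcal D$. For real $s$ they equal $C(s)$ and $S(s)$. Thus
$$h(s)=-\mathbf S(s)^{-1}\mathbf C(s)$$
is meromorphic, and $h(s)=-I/s+O(s)$ at $0$.

The Wronskian identities $S^tS'=S'^tS$ and $S'^tC-S^tC'=I$ give
$$h'=S^{-1}(S^t)^{-1}\quad\text{on the real axis}. \tag{3}$$
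Hence $h-h^t$ is constant, and the expansion at $0$ shows that $h$ is symmetric.

The next lemma is essentially due to Lempert and Szőke [LS].

**Lemma 7.** *For $0<\operatorname{Im}s<T$, the map $\mathbf S(s)$ is invertible and $\operatorname{Im}h(s)$ is positive definite.*

*Proof.* By (2), $(a,b)\mapsto\mathbf J(s)$ is a real-linear isomorphism $\mathbb R^{2n}\to T_{\psi(s)}\mathcal D$. Off the discrete set where $\mathbf S$ is singular, we have $\mathbf J=\mathbf S(b-ha)$. So $\operatorname{Im}h$ is invertible off that set. It is positive at $i\tau$ for small $\tau>0$, hence everywhere off that set by connectedness.

A meromorphic function with positive imaginary part has no poles. Applying this to $y^thy$ for real $y\neq0$ and polarizing, we see that $h$ is holomorphic. So $\mathbf J=\mathbf S(b-ha)$ holds throughout the open strip. It follows that $\mathbf S$ is onto and $\operatorname{Im}h$ is invertible, hence positive, everywhere in it. ∎

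Put $B=\operatorname{Im}h(i)$.

**Lemma 8.** *For $\eta\in\mathbb R^n$ and $y=B^{-1}\eta$,*
$$|y^th'(i)y|\le\frac{|\eta|^2}{\cos^2\theta}.$$

*Proof.* For any real $y\ne0$, the function $H=y^thy$ maps the strip $0<\operatorname{Im}s<T$ into the upper half-plane. The map $s\mapsto e^{2\theta s}$ is a biholomorphism between these two domains. So the Schwarz–Pick lemma gives
$$|H'(i\tau)|\le\frac{2\theta}{\sin2\theta\tau}\operatorname{Im}H(i\tau). \tag{4}$$
Since $2\theta/\sin2\theta\tau=\frac{d}{d\tau}\log\tan\theta\tau$, the function $\operatorname{Im}H(i\tau)\tan\theta\tau$ is nondecreasing. It tends to $\theta|y|^2$ as $\tau\downarrow0$. Therefore $B\ge\theta\cot\theta\cdot I$.

Now take $y=B^{-1}\eta$ and $\tau=1$ in (4):
$$|y^th'(i)y|\le\frac{2\theta}{\sin2\theta}\,\eta^tB^{-1}\eta\le\frac{2\tan\theta}{\sin2\theta}|\eta|^2=\frac{|\eta|^2}{\cos^2\theta}.\qquad∎$$

## 4. A cone of noncharacteristic covectors

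**Lemma 9.** *There is $\kappa\in(0,1]$, independent of $v$ and $T$, with the following property. Let $w,\eta\in T_{\pi v}M$, and suppose that the parallel extension of $w$ along $\gamma$ is a Jacobi field. Let $\zeta$ be the complex-linear functional on $T_v\mathcal D$ given in the horizontal–vertical splitting by*
$$\operatorname{Re}\zeta(a,b)=w\cdot b-\eta\cdot a .$$
*If $|\eta|<\kappa|w|\cos\theta$, then $q(\zeta)\ne0$. For $q(\xi)=|\xi|^2$ one can take $\kappa=1$.*

*Proof.* Both $w$ and $\sigma w$ are Jacobi fields, so $S(\sigma)w=\sigma w$ and $h(s)w=-w/s$. In particular,
$$h(i)w=iw,\qquad Bw=w,\qquad h'(i)w=-w .$$
Put $m=\mathbf S(i)^t\zeta\in\mathbb C^n$. By (2), $\zeta(a,b)=m\cdot(b-h(i)a)$. Hence $\operatorname{Re}m=w$ and $\operatorname{Re}(h(i)m)=\eta$. This means that
$$m=w-iy,\qquad y=B^{-1}\eta .$$
Since $w\cdot y=w\cdot\eta$, we obtain
$$m^th'(i)m=-|w|^2+2i\,w\cdot\eta-y^th'(i)y. \tag{5}$$

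The covectors $\zeta(s)=(\mathbf S(s)^t)^{-1}m$ depend meromorphically on $s$, and $\zeta(i)=\zeta$. We can therefore compute $q(\zeta)$ by continuation from real $s$.

*The case $q(\xi)=|\xi|^2$.* By (3), $q(\zeta(s))=m^th'(s)m$ for real $s$, hence also for $s=i$. By (5) and Lemma 8,
$$\operatorname{Re}q(\zeta)\le-|w|^2+\frac{|\eta|^2}{\cos^2\theta}<0. \tag{6}$$

*The general case.* We use the theorems of de Rham and Berger–Simons [Sim]. They show that the universal cover of $M$ is a Riemannian product $M_0\times M_1\times\dots\times M_r$ of the following kind. The factor $M_0$ is symmetric, possibly flat or a point. For $j\ge1$, the holonomy group of $M_j$ is transitive on the unit sphere.

Use only frames obtained by parallel transport from one fixed frame adapted to this product. In all of them, $q$ is the same polynomial $q_0$. By holonomy invariance, there is a polynomial $Q$ with
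$$q_0(\xi)=Q(\xi_0,\ \xi_1\cdot\xi_1,\dots,\xi_r\cdot\xi_r).$$

The matrices $C,S,h$ are block diagonal. On block $0$ the Jacobi operator is a constant symmetric matrix. On its eigenspace with eigenvalue $\lambda$,
$$S_0(s)=\frac{\sin(s\sqrt\lambda)}{\sqrt\lambda},\qquad C_0(s)=\cos(s\sqrt\lambda).$$
If $\lambda=-\nu^2$ with $\nu>0$, then $\operatorname{Im}h(i\tau)=\nu\cot\nu\tau$ on this eigenspace, and Lemma 7 forces $\nu\le\theta$. Consequently $S_0(i)=iE$ with $E$ real and positive definite, $C_0(i)\ge\cos\theta\cdot I$, and $B_0=E^{-1}C_0(i)$. These matrices commute, so
$$S_0(i)^{-1}m_0=-iw_0-C_0(i)^{-1}\eta_0. \tag{7}$$
Continuation from real $s$, using (3) on each block $j\geq 1$, gives
$$q(\zeta)=Q\big(S_0(i)^{-1}m_0,\ m_1^th_1'(i)m_1,\dots,m_r^th_r'(i)m_r\big).$$

Normalize $|w|=1$. Formula (5) and Lemma 8 hold on each block. Together with (7), they show that each argument of $Q$ is within $3\kappa$ of the corresponding entry of
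$$(-iw_0,\ -|w_1|^2,\dots,-|w_r|^2).$$
At that point $Q$ equals $q_0(-iw)=(-i)^{\deg q}q_0(w)\ne0$. By compactness of the unit sphere, a sufficiently small $\kappa$ works for all $w$. ∎

## 5. Proof of Theorem 1

**Lemma 10.** *Let $v_0\in\mathcal D\setminus M$ and $|v_0|<R<R(v_0)$. There is a continuous function $F$ on $TM$, smooth off $M$, positively homogeneous of degree one and invariant under parallel transport, such that*
$$\{F\le1\}\subset\mathcal D,\qquad F(v)\ge|v|/R,\qquad F(v_0)=|v_0|/R .$$
*For $v\ne0$, the fibre gradient $\nabla F(v)$ has length at least $1/R$, and its parallel extension along $\exp(\sigma v)$ is a Jacobi field.*

*Proof.* Let $x=\pi v_0$, and let $\mathcal H\subset O(T_xM)$ be the closure of the holonomy group. The set
$$O=\{e\in T_xM:|e|=1,\ R\,e\in\mathcal D\}$$
is open in the unit sphere and contains $e_0=v_0/|v_0|$. It is also $\mathcal H$-invariant. Indeed, if $e\in O$ and holonomy elements $A_j$ converge to $A$, then $A_j^{-1}Ae\in O$ for large $j$, so $Ae\in O$.

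Take a smooth cutoff with values in $[0,1]$, supported in $O$ and equal to $1$ on $\mathcal He_0$. Average it over $\mathcal H$ to obtain $\chi$. Choose $r_0\in(0,R)$ with $\{|v|\le r_0\}\subset\mathcal D$. Extend $r=r_0+(R-r_0)\chi$ to the unit sphere bundle by parallel transport, and put $F(v)=|v|/r(v/|v|)$. The three displayed properties follow.

Euler's identity gives $|\nabla F(v)|\ge F(v)/|v|\ge1/R$. By invariance, $\nabla F(\gamma'(\sigma))$ is parallel along each geodesic $\gamma$.

Horizontal vector fields annihilate $F$, and hence so do their brackets. With $\mathrm{Rm}$ the curvature tensor, this says that
$$\langle\mathrm{Rm}(a,b)v,\nabla F(v)\rangle=0\qquad\text{for all }a,b .$$
By pair symmetry, $\mathrm{Rm}(v,\nabla F(v))=0$ for every $v\ne0$. So the parallel field $\nabla F(\gamma')$ satisfies the Jacobi equation. ∎

*Proof of Theorem 1.* Take $\kappa$ from Lemma 9. Since $u$ is analytic, it suffices to extend it to an open star-shaped set containing a given $v_0\in\widehat U_\kappa\setminus M$. Put $x=\pi v_0$.

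By the definition of $\widehat U_\kappa$, we can choose finite positive numbers $\kappa'<\kappa$, $d<\operatorname{dist}(x,M\setminus U)$, $R\in(|v_0|,R(v_0))$ and $\delta$ such that
$$L_0+2\delta<\kappa'd,\qquad\text{where}\quad L_0=\int_0^{|v_0|}\frac{d\tau}{\cos(\pi\tau/2R)} .$$
Take $F$ from Lemma 10. By the smoothing theorem for Lipschitz functions [GW], there is $\rho\in C^\infty(M)$ with
$$|\rho-\kappa'\operatorname{dist}(x,\cdot)|<\delta,\qquad|d\rho|<\kappa .$$
On $\{F<1\}$ define
$$L(v)=R\int_0^{F(v)}\frac{dt}{\cos(\pi t/2)},\qquad\varphi=L+\rho\circ\pi,\qquad c=L_0+\delta .$$
Then $L(v_0)=L_0$, so $\varphi(v_0)<c$. The radial derivative of $\varphi$ is positive off $M$. We check the other hypotheses of Lemma 6.

*Compactness.* On $\mathcal K=\{\varphi\le c\}$ we have
$$L(v)+\kappa'\operatorname{dist}(x,\pi v)<\kappa'd. \tag{8}$$
Since $M$ is complete and $L\to\infty$ as $F\to1$, the set $\mathcal K$ is compact.

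*The inclusion $\mathcal K\subset\widehat U_\kappa$.* For $v\ne0$, the number $r=|v|/F(v)$ satisfies $r\le R(v)$ and $r\le R$. Hence
$$\ell(v)\le\int_0^{|v|}\frac{d\tau}{\cos(\pi\tau/2r)}=\frac rR\,L(v)\le L(v).$$
So, by (8), every $v\in\mathcal K$ satisfies
$$\ell(v)<\kappa'\big(d-\operatorname{dist}(x,\pi v)\big)<\kappa\operatorname{dist}(\pi v,M\setminus U).$$
Thus $P$ and the extension of $Pu$ are holomorphic near $\mathcal K$.

*The noncharacteristic condition.* At $v\in\mathcal K\setminus M$ take $T=1/F(v)$, so that $\theta=\pi F(v)/2$. Then $d\varphi(a,b)=w\cdot b-\eta\cdot a$, with
$$w=\frac{R\,\nabla F(v)}{\cos\theta},\qquad\eta=-\operatorname{grad}\rho .$$
By Lemma 10, $w$ extends to a parallel Jacobi field, and $|\eta|<\kappa\le\kappa|w|\cos\theta$. Lemma 9, applied to $\zeta=2\partial\varphi$, gives $q(\partial\varphi)\ne0$.

Lemma 6 now extends $u$ to $\{\varphi<c\}$, which contains $v_0$. ∎

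## 6. Consequences

### Proof of Corollary 2

Homogeneous bundles and invariant symbols extend $G_{\mathbb C}$-equivariantly to $G_{\mathbb C}/K_{\mathbb C}$. By the identity theorem, $\sigma_P$ agrees on $\Xi$ with this equivariant extension.

Let $p$ be the symbol at $x_0$. Choose $K$-invariant Hermitian metrics on the fibres, and put
$$q(\xi)=\det\big(p(\bar\xi)^*p(\xi)\big).$$
This is a $K$-invariant holomorphic polynomial, positive at real $\xi\ne0$. Invariant tensors on $X$ are parallel, so $q$ defines a parallel elliptic symbol. If $q(\xi)\neq0$, then $p(\xi)$ is injective. Thus $P$ is $q$-elliptic, and Theorem 1 gives (a).

For (b), use $q(\xi)=|\xi|^2$, $\kappa=1$ and formula (1), noting that $k(Y)=\|Y\|/|Y|$. ∎

### Proof of Corollary 3

Part (a) is Theorem 1 with $U=M$. For (b), it suffices to extend $\Delta$ to the parallel tube $\frac12\mathcal D$.

*Step 1: the inverse metric extends holomorphically to $\mathcal D$.* This step does not use the assumption on conjugate points. Compare Song's meromorphic extension of $g$ [So, Theorem 7.1].

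By (3), the tensor $g^{-1}\circ\gamma$ continues holomorphically along $\psi_\gamma$ as $\mathbf Sh'\mathbf S^t$. By uniqueness, this continuation does not depend on the origin or the positive speed of the parametrization. We obtain a smooth symmetric tensor $\Gamma$ on $\mathcal D\setminus M$ that is holomorphic along each leaf $\psi_\gamma$. Near $M$ it equals the holomorphic extension of $g^{-1}$.

In holomorphic coordinates, let $Z=\sum Z^k\bar\partial_k$ be a nonvanishing $(0,1)$-field tangent to the leaves. Differentiating $Z\Gamma=0$ gives
$$Z(\bar\partial_j\Gamma)=-\sum_k(\bar\partial_jZ^k)\,\bar\partial_k\Gamma .$$
So on each leaf, $\beta=\bar\partial\Gamma$ locally satisfies $|\partial_{\bar s}\beta|\le\mathrm{const}\,|\beta|$. It vanishes near the real axis. By Carleman's unique continuation theorem it vanishes on the whole leaf. Thus $\Gamma$ is holomorphic.

The coordinate formula for $\Delta$ now shows that $\Delta$ is holomorphic wherever $\Gamma$ is nondegenerate.

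*Step 2: $\Gamma$ is nondegenerate on $\frac12\mathcal D$.* For $0\neq v\in\frac12\mathcal D$ we can take $T>2$, so that $\theta<\pi/4$. Choose $\sigma_0<0$ with $e^{2\theta\sigma_0}<\cos2\theta$. Define $\mathbf S$ and $h$ as in Section 3, but with initial conditions at $\sigma_0$ instead of $0$. By Lemma 7, it suffices to show that $h'(i)$ is invertible.

For $0\ne m\in\mathbb C^n$, the function $H=\bar m^thm$ has positive imaginary part in the strip, and has a pole at $\sigma_0$. Since there are no conjugate points, it is holomorphic and real on $\mathbb R\setminus\{\sigma_0\}$.

In the variable $z=e^{2\theta s}$, the Nevanlinna representation therefore gives
$$\frac{dH}{dz}=A+\int\frac{d\nu(t)}{(z-t)^2}.$$
Here $A\ge0$, and $\nu$ is a nonzero positive measure supported in $(-\infty,0]\cup\{e^{2\theta\sigma_0}\}$.

At $z=e^{2i\theta}$, each $z-t$ lies in the open first quadrant. Hence $\operatorname{Im}(dH/dz)<0$ there, and so $h'(i)m\ne0$. ∎

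### Proof of Theorem 4

We may assume $v\ne0$. We use the standard device of passing to the harmonic function $u(\cdot)e^{\mu t}$ on $M\times\mathbb R$. This manifold has the parallel tube $\mathcal D\times T\mathbb R$.

On the factor $\mathbb R$ we have $h(s)=-1/s$. Writing $\eta=(\eta_M,\eta_{\mathbb R})$, formula (5) and Lemma 8 therefore sharpen (6) to
$$\operatorname{Re}q(\zeta)\le-|w|^2+\frac{|\eta_M|^2}{\cos^2\theta}+\eta_{\mathbb R}^2. \tag{9}$$

Decrease $\varepsilon$ if necessary, and choose $R$ with $|v|+\varepsilon<R<R(v)$. Put $\theta_0=\pi(|v|+\varepsilon)/2R$. Choose positive $\alpha,\beta,\delta$ with
$$|v|+2\delta<\beta(|v|+\varepsilon),\qquad\frac{\alpha^2}{\cos^2\theta_0}+\beta^2<1 .$$
Take $F$ from Lemma 10 for the vector $v'=(v,0)$ at $(\pi v,0)$. Take a smooth function $\rho(y,t)=\rho_1(y)+\rho_2(t)$ with $|d\rho_1|\le\alpha$ and $|\rho_2'|\le\beta$, differing by less than $\delta$ from
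$$\rho_0(y,t)=\tfrac\alpha2\operatorname{dist}(\pi v,y)+\beta|t| .$$
On $\{F<1\}$ put $\varphi=RF+\rho\circ\pi$, and let $c=|v|+\delta$. Then $\varphi(v')<c$.

On $\{\varphi\le c\}$ we have $RF+\rho_0<\beta(|v|+\varepsilon)$. So this set is compact, $\theta=\pi F/2<\theta_0$ on it, and it lies over
$$U'=B(\pi v,d)\times\{|t|<|v|+\varepsilon\},\qquad d=2(|v|+\varepsilon)/\alpha .$$
Since $|R\nabla F|\ge1$, inequality (9) gives $q(\partial\varphi)\ne0$ on this set, off the zero section.

By Lemma 6, every bounded harmonic function $V$ on $U'$ extends to $\{\varphi<c\}$. The closed graph theorem gives $|\tilde V(v')|\le C\sup_{U'}|V|$. Apply this to $V=u\,e^{\mu t}$, for which $\tilde V(v')=\tilde u(v)$. ∎

## 7. Proof of Theorem 5

**(a)** Let $\alpha$ be a longest root, and let $e\in\mathfrak a$ be the unit vector in its direction. By $G$-invariance we may assume $v=|v|e$. Then $k:=k(v)=|\alpha|$.

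The subgroup generated by an $\mathfrak{sl}_2$-triple of $\alpha$ has as its orbit through $x_0$ a totally geodesic hyperbolic plane of curvature $-k^2$, tangent to $e$. Let $y$ be a point of this plane at distance $\ell=\ell(v)$ from $x_0$, in a direction perpendicular to $e$. Let $u$ be the Green function of $X$ with pole $y$. It is harmonic on $B(x_0,\ell)$.

By rotation invariance, the restriction of $u$ to the plane is $\Phi(\cosh(k\operatorname{dist}(\cdot,y)))$. Here $\Phi$ is analytic on $(1,\infty)$ and tends to $\infty$ at $1$. The hyperbolic Pythagorean theorem gives
$$u(\exp\sigma e)=\Phi(\cosh k\sigma\,\cosh k\ell).$$
Hence $\tilde u(\tau e)=\Phi(\cos k\tau\,\cosh k\ell)$ for $0\le\tau<|v|$. By (1), this tends to $\infty$ as $\tau\uparrow|v|$.

**(b)** Sufficiency is Corollary 2. Conversely, suppose that $D$ has order $m$ and is not elliptic.

Let $A(x)\in\mathfrak a$ be the Iwasawa projection, defined by $x\in N\exp(A(x))x_0$. The functions $e_\lambda(x)=e^{i\lambda(A(x))}$ satisfy $De_\lambda=p(\lambda)e_\lambda$ for a polynomial $p$. Its degree-$m$ part $p_m$ is, up to a nonzero constant, the restriction of $\sigma_D$ to $\mathfrak a^*$. Every covector at $x_0$ is $K$-conjugate to one in $\mathfrak a^*$. So there are real $\xi\ne0$ and $\nu$ with $p_m(\xi)=0\ne p_m(\nu)$.

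As $t\to\infty$, we have $t^{-m}p(t(\xi+z\nu))\to p_m(\xi+z\nu)$ locally uniformly in $z$. By Hurwitz's theorem, $p$ has zeros $\lambda_t=t\xi+o(t)$.

Choose $Y\in\Omega$ with $\xi(Y)<0$. If all smooth solutions extended, the closed graph theorem would give a ball $\mathcal B$ and constants $C,j$ with
$$|\tilde u(\exp(iY)x_0)|\le C\|u\|_{C^j(\mathcal B)}$$
for all solutions $u$. For $u=e_{\lambda_t}$, the left side is $e^{t|\xi(Y)|+o(t)}$ and the right side is at most $e^{o(t)}$. This is a contradiction.

**(c)** For the round sphere, $TS^2$ with its adapted structure is the quadric $x_1^2+x_2^2+x_3^2=1$ in $\mathbb C^3$. Put $p=x_1+ix_2$.

The stereographic coordinate $z=p/(1+x_3)$ is a holomorphic submersion of the quadric onto $\mathbb P^1$, and $\Delta$ annihilates holomorphic functions of $z$. The fibre $\{z=9\}$ is the line
$$\Lambda(t):\qquad x_3=t,\quad p=9(1+t),\quad x_1-ix_2=(1-t)/9 .$$
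Its only real point is $\Lambda(-40/41)$.

On $W=\{|px_3|<2\}\supset S^2$, use the principal square root to define
$$A=1+\frac{1+2x_3}{\sqrt{1+4px_3/9}},\qquad u=\frac{A}{z-9}.$$
On $\Lambda$ the radicand is $(1+2t)^2$, so $A$ is locally constant on $\Lambda\cap W$. It equals $0$ near the real point and $2$ near $\Lambda(0)$.

Near each point of $\Lambda\cap W$, therefore, $u$ is a constant multiple of $(z-9)^{-1}$ plus a holomorphic function. So $u$ is analytic on $S^2$, and $\Delta u$ extends holomorphically to $W$. But $u$ has a pole at $\Lambda(0)$.

Let $\mathcal D$ consist of the vectors $\gamma'(0)$, for geodesics $\gamma$ such that $\tau\gamma'(\sigma)\in W$ for all $\sigma\in\mathbb R$ and $0\le\tau\le1$. This set contains $S^2$, is star-shaped, and is invariant under the geodesic flow. It is open because great circles are compact. It contains $\Lambda(0)$, since this point lies on the complexified equator $\{x_3=0\}\subset W$. Thus $\Delta u$ extends to $\mathcal D$ and $u$ does not.

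**(d)** For $c>0$, consider the analytic metric on $S^2$ with $g_c^{-1}=g_{\rm round}^{-1}+c\,\partial_\phi\otimes\partial_\phi$, that is,
$$g_c=dr^2+\frac{\sin^2r}{1+c\sin^2r}\,d\phi^2 .$$
Its adapted structure exists on the whole tangent bundle [Sz, Ag]. We recall why.

Identify $T^*S^2$ with the quadric using the round metric. Let $\mathrm{Rot}_t$, $t\in\mathbb C$, be the complexified rotations, and let $j$ be the angular momentum. Since $j$ is a Kähler moment map, $t\mapsto j(\mathrm{Rot}_{it}z)$ has nonnegative derivative for real $t$. Hence the equation $t=c\,j(\mathrm{Rot}_{-it}z')$ has a unique real solution, which is smooth in $z'$. So $z\mapsto\mathrm{Rot}_{icj(z)}z$ is a diffeomorphism of the quadric. It sends the leaves of $g_c$ to the holomorphic curves $s\mapsto\mathrm{Rot}_{cj(\gamma')s}\psi_\gamma(s)$, with $\gamma$ a round geodesic. The pulled-back complex structure is therefore adapted to $g_c$.

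Now let $u(r)$ be a nonconstant rotation-invariant real eigenfunction, with $\Delta u=-\lambda u$ and $\lambda>0$. By uniqueness for the radial equation, $u(0)\neq0$, so we may normalize $u(0)=1$. Put $\tau_0=\operatorname{arsinh}(c^{-1/2})$.

Suppose that $u$ extends to a tube of radius greater than $\tau_0$. Restricting to a complexified meridian shows that $V(\tau)=u(i\tau)$ is real analytic near $[0,\tau_0]$. It is real-valued because $u$ is even. On $(0,\tau_0)$ the radial equation becomes
$$(\omega V')'=\lambda\omega V,\qquad\omega(\tau)=\frac{\sinh\tau}{\sqrt{1-c\sinh^2\tau}} .$$
Thus $\omega V'=\lambda\int_0^\tau\omega V$, which forces $V\ge1$.

Since $\omega\sim\mathrm{const}\,(\tau_0-\tau)^{-1/2}$ is integrable, $\omega V'$ has a finite positive limit at $\tau_0$. So $V'\sim C(\tau_0-\tau)^{1/2}$ with $C>0$. This contradicts analyticity at $\tau_0$. ∎

## References

[Ag] R. Aguilar, *Symplectic reduction and the homogeneous complex Monge–Ampère equation*, Ann. Global Anal. Geom. 19 (2001).

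[AG] D. Akhiezer, S. Gindikin, *On Stein extensions of real symmetric spaces*, Math. Ann. 286 (1990).

[ACL] N. Aronszajn, T. Creese, L. Lipkin, *Polyharmonic Functions*, Oxford, 1983.

[BS] J.-M. Bony, P. Schapira, *Existence et prolongement des solutions holomorphes des équations aux dérivées partielles*, Invent. Math. 17 (1972).

[BdM] L. Boutet de Monvel, *Convergence dans le domaine complexe des séries de fonctions propres*, C. R. Acad. Sci. Paris 287 (1978).

[BHH] D. Burns, S. Halverscheid, R. Hind, *The geometry of Grauert tubes and complexification of symmetric spaces*, Duke Math. J. 118 (2003).

[CK] R. Camporesi, B. Krötz, *The complex crown for homogeneous harmonic spaces*, arXiv:1004.4085.

[EX] M. Eastwood, F. Xu, *Twistor theory and the harmonic hull*, arXiv:1012.2620.

[GW] R. Greene, H. Wu, *$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions*, Ann. Sci. École Norm. Sup. 12 (1979).

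[GS] V. Guillemin, M. Stenzel, *Grauert tubes and the homogeneous Monge–Ampère equation*, J. Differential Geom. 34 (1991).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[KaS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[KOS] B. Krötz, G. Ólafsson, R. Stanton, *The image of the heat kernel transform on Riemannian symmetric spaces of the noncompact type*, arXiv:math/0407391.

[KO] B. Krötz, E. Opdam, *Analysis on the crown domain*, arXiv:math/0606213.

[KS] B. Krötz, H. Schlichtkrull, *Holomorphic extension of eigenfunctions*, Math. Ann. 345 (2009); arXiv:0812.0724.

[KSt] B. Krötz, R. Stanton, *Holomorphic extensions of representations: (II) geometry and harmonic analysis*, Geom. Funct. Anal. 15 (2005).

[Le] G. Lebeau, *The complex Poisson kernel on a compact analytic Riemannian manifold*, lecture notes, 2013.

[LS] L. Lempert, R. Szőke, *Global solutions of the homogeneous complex Monge–Ampère equation and complex structures on the tangent bundle of Riemannian manifolds*, Math. Ann. 290 (1991).

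[Si] T. Simon, *Polynomial growth of holomorphic extensions of orbit maps of $K$-finite vectors at the boundary of the crown*, arXiv:2403.13572.

[Sim] J. Simons, *On the transitivity of holonomy systems*, Ann. of Math. 76 (1962).

[So] K. Song, *Revised Demailly's affineness criterion and algebraization of entire Grauert tubes*, arXiv:2605.05582.

[Sz] R. Szőke, *Complex structures on tangent bundles of Riemannian manifolds*, Math. Ann. 291 (1991).

[Ze] S. Zelditch, *Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I*, arXiv:1107.0463.

[Zer] M. Zerner, *Domaines d'holomorphie des fonctions vérifiant une équation aux dérivées partielles*, C. R. Acad. Sci. Paris 272 (1971).
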